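\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\Kn}{\mathrm K}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pad}{pad}

\title{Cohen Reals and Capturing: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kalajdzievski and Lopez that
$\kappa\geq\aleph_1$ Cohen reals add capturing construction schemes of every
type, including its fully capturing and partition versions. The scheme is
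forced by its own members, and conditions carry no other information.
We then derive their theorem on $n$-capturing and $\MA(\Kn_m)$.
We also show that one Cohen real suffices for types in the ground model.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Construction schemes are a device of Todor\v{c}evi\'{c}~\cite{todor} for
assembling structures of size $\aleph_1$ from finite pieces. Schemes with a
guessing property called capturing have been used to build Banach spaces,
Suslin trees and gaps \cite{todor,LT,CGT}. Such schemes exist under
$\diamondsuit$ (see \cite{todor}, and \cite{CGT} for a complete proof).
Kalajdzievski and Lopez~\cite{KL} showed that Cohen reals also produce them.
Section~\ref{cohen} gives a new proof of their theorem in its strongest form.

\begin{theo}[\cite{KL}]\label{main}
Let $\kappa\geq\aleph_1$. The following holds after adding $\kappa$ Cohen
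reals. For every type there is a fully capturing, hence capturing, construction
scheme of that type. For every partition $\vec P$ and every $\vec P$-type, the
scheme can be taken $\vec P$-fully capturing.
\end{theo}

The proof in \cite{KL} starts from an auxiliary scheme on $\omega$ with an
extension property. A condition attaches marked members of that scheme to
finitely many limit ordinals, and is then translated into a finite family of
subsets of $\omega_1$. Extending a condition requires witnesses, which come
from structural lemmas on schemes. Here a condition is just a finite subset of
$\omega_1$, and conditions are amalgamated by the single formula~\eqref{glue}.
The auxiliary scheme, the translation and the witnesses disappear, and the case
$\kappa>\aleph_1$ needs no preservation lemma. No result on construction
schemes is assumed, not even their existence.

Several ingredients have earlier sources. Capturing is obtained, as in
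\cite{KL}, by making isomorphic conditions into the pieces of one set. Finite
sets as conditions, and the device of moving the tail of a condition downwards,
occur in the forcing $\PP(\F)$ of Cruz Chapital, Guzm\'an and
Todor\v{c}evi\'{c} \cite{CGT,cruz}, which builds on \cite{todor} and prolongs a
given countable scheme by $\omega$ points. We recognize Cohen forcing by a
special case of a criterion of Koppelberg~\cite{kop}, whose proof is included.

Section~\ref{knaster} derives the other theorem of \cite{KL}. A forcing is
$\Kn_m$ if each uncountable set of conditions has an uncountable subset in
which any $m$ conditions have a common extension. Replacing ``any $m$'' by
``any finitely many'' defines \emph{precaliber $\aleph_1$}. As axioms,
\emph{$n$-capturing} and \emph{capturing} say that such schemes exist in every
type.

\begin{theo}[\cite{KL}]\label{ncap}
Let $m,n\geq2$. If $n>m$, then $\MA(\Kn_m)$ refutes $n$-capturing. If
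$n\leq m$, it is consistent both with $n$-capturing and with its failure.
Likewise, $\MA(\text{precaliber }\aleph_1)$ is consistent both with capturing
and with its failure.
\end{theo}

Section~\ref{single} takes the method one step further. Its result appears to
be new, and the two theorems above do not depend on it.

\begin{theo}\label{one}
Adding one Cohen real adds schemes as in Theorem~\ref{main} for all types and
partitions of the ground model.
\end{theo}

For sets of ordinals, $A<B$ means that every element of $A$ is below every
element of $B$, and $A\sqsubseteq B$ means that $A$ is an initial segment of
$B$. A \emph{$\Delta$-system} is an uncountable sequence of finite sets
$s_\xi=s\cup t_\xi\subseteq\omega_1$ with nonempty \emph{tails} $t_\xi$, such
that $s<t_\xi<t_\eta$ for $\xi<\eta$. Its \emph{root} is $s$. We write
$\CC_\beta$ for the poset of finite partial functions from $\beta\times\omega$
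to $2$. General facts on forcing can be found in \cite{jech}.

\begin{defi}
A \emph{type} consists of natural numbers $m_0=1$ and $m_k,n_k,r_k$ for
$k\geq1$, such that
\[
n_k>k,\qquad r_k<m_{k-1},\qquad m_k=r_k+n_k(m_{k-1}-r_k),
\]
and $\omega$ is rich. Here $P\subseteq\omega$ is \emph{rich} if each $r<\omega$
equals $r_k$ for infinitely many $k\in P$. Given a partition $\vec P$ of
$\omega$, a \emph{$\vec P$-type} is a type for which every cell is rich.
\end{defi}

Let $A$ be a set of $m_k$ ordinals, $k\geq1$. Let $R(A)$ consist of its first
$r_k$ elements, and cut the rest into $n_k$ consecutive parts of equal size.
For $i<n_k$, the \emph{piece} $A_{(i)}$ is the union of $R(A)$ and the $i$th
part. It has size $m_{k-1}$.

\begin{defi}\label{scheme}
A \emph{construction scheme} of the given type is a family
$\F=\bigcup_{k<\omega}\F_k$, with $\F_k\subseteq[\omega_1]^{m_k}$, such that:
\begin{enumerate}
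\item each finite subset of $\omega_1$ is contained in a member of $\F$;
\item $E\cap F\sqsubseteq E$ whenever $E,F\in\F_k$;
\item the pieces of a member of $\F_{k+1}$ belong to $\F_k$.
\end{enumerate}
\end{defi}

The pieces of $F\in\F_{k+1}$ form what \cite{KL} calls its canonical
decomposition. The uniqueness required there is automatic: if $E\in\F_k$ and
$E\subseteq F$, then by (2) $E$ equals any piece containing $\max E$.

\begin{defi}
Let $|F|=m_k$ and $2\leq n\leq n_k$. The set $F$ \emph{captures}
$s_0,\dots,s_{n-1}$ if $s_0\subseteq F_{(0)}$ and, for each $i<n$, the
increasing bijection $F_{(0)}\to F_{(i)}$ maps $s_0$ onto $s_i$.

A scheme $\F$ is \emph{$n$-capturing} if every $\Delta$-system has a
subsequence of length $n$ captured by a member of $\F$. It is \emph{capturing}
if this holds for all $n\geq2$. It is \emph{fully capturing on $P$} if for
every $\Delta$-system there are arbitrarily large $k\in P$ such that a member
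of $\F_k$ captures a subsequence of length $n_k$. We say \emph{fully capturing}
when $P=\omega$, and \emph{$\vec P$-fully capturing} when this holds for each
cell $P$ of $\vec P$.
\end{defi}

If $F$ captures $s_0,\dots,s_{n-1}$, then $s_i\cap R(F)=s_0\cap s_1$ for all
$i$. So the root lies in $R(F)$ and the $i$th tail in $F_{(i)}\setminus R(F)$,
as required in \cite{KL}. Since $n_k>k$, fully capturing implies capturing, and
the same goes for the versions with partitions.

For sets whose sizes are among the $m_k$, write $B\preceq A$ if $B$ is reached
from $A$ by passing to a piece zero or more times. This relation is transitive,
and two further properties will be used without comment.
\begin{itemize}
\item If $B\preceq A$ and $\varphi$ is strictly increasing on $A$, then
$\varphi[B]\preceq\varphi[A]$.
\item If $B\sqsubseteq A$, then $B\preceq A$ (always pass to the first piece).
\end{itemize}

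\begin{lemma}\label{finite}
If $B,C\preceq A$ and $|B|=|C|$, then $B\cap C\sqsubseteq B$.
\end{lemma}

\begin{proof}
Use induction on $|A|$. Unless $B=C=A$, we have $B\preceq A_{(i)}$ and
$C\preceq A_{(j)}$ for some $i,j$. Let $C'$ be the image of $C$ under the
increasing bijection $A_{(j)}\to A_{(i)}$. By induction
$B\cap C'\sqsubseteq B$. Now $B\cap C$ equals $B\cap C'$ if $i=j$, and
$B\cap C'\cap R(A)$ otherwise.
\end{proof}

Recall that a suborder $\PP'$ of $\PP$ is \emph{regular} if conditions of
$\PP'$ that are compatible in $\PP$ are compatible in $\PP'$, and each
$p\in\PP$ has a \emph{reduction}: a condition of $\PP'$ all of whose extensions
in $\PP'$ are compatible with $p$. The next lemma is standard (see \cite{kop}
or \cite[Theorem 30.10]{jech}).

\begin{lemma}\label{absorb}
If $\PP$ is the union of a continuous increasing chain
$(\PP_\beta:0<\beta<\omega_1)$ of countable regular suborders, then
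$\PP\times\CC_{\omega_1}$ is forcing equivalent to $\CC_{\omega_1}$.
\end{lemma}

\begin{proof}
Let $\PP_0$ be trivial and $\PP_{\omega_1}=\PP$. We build an increasing chain
of isomorphisms between the Boolean completions of $\PP_\beta\times\CC_\beta$
and of $\CC_\beta$, for $\beta\leq\omega_1$. On either side, the quotient of
stage $\beta+1$ by stage $\beta$ is forced to be countable and atomless, hence
equivalent to $\CC_1$. So stage $\beta+1$ is isomorphic, over stage $\beta$, to
the completion of the product of stage $\beta$ with $\CC_1$, and the
isomorphism extends. At a limit, the union of the earlier isomorphisms is an
isomorphism of dense subalgebras, so it extends to the completions.
\end{proof}

\section{Capturing Schemes from Uncountably Many Cohen Reals}\label{cohen}

This section proves Theorem~\ref{main}. Fix a type, and divide $\omega_1$ into
the \emph{blocks} $I_\alpha=[\omega\alpha,\omega\alpha+\omega)$. Call a finite
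set $A\subseteq\omega_1$ \emph{solid} if $A\cap I_\alpha\sqsubseteq I_\alpha$
for all $\alpha$, and let $\supp(A)=\{\alpha:A\cap I_\alpha\neq\emptyset\}$.

\begin{defi}
$\PP$ consists of the solid sets whose size is one of the $m_k$. We let
$q\leq p$ if $p\preceq q$. For $G\subseteq\PP$, put
\[
\F^G=\{F:F\preceq p\text{ for some }p\in G\}.
\]
\end{defi}

If $0<|A|\leq m_k$, let $\pad_k(A)$ be $A$ together with the $m_k-|A|$ ordinals
that directly follow $\max A$. Padding preserves solidity and support.

Suppose that $R<T_0<\dots<T_{n-1}$, where $|R|=r_k$ and $2\leq n\leq n_k$.
Suppose also that the $T_i$ are nonempty with disjoint supports, and that each
$R\cup T_i$ is solid of size at most $m_{k-1}$. To \emph{glue} the $T_i$ over
$R$ is to form the condition
\begin{equation}\label{glue}
u=\pad_k\Bigl(\,\bigcup_{i<n}\pad_{k-1}(R\cup T_i)\Bigr).
\end{equation}
No new blocks are used, so the padded tails are still in increasing order.
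Therefore
\[
R\cup T_i\sqsubseteq\pad_{k-1}(R\cup T_i)=u_{(i)}\qquad\text{for all }i<n.
\]

For $p\in\PP$ and $\alpha<\omega_1$, let $p|\alpha$ be the condition of the
same size obtained by moving the points of $p$ that lie above $I_\alpha$ into
the first free places of $I_\alpha$.

\begin{claim}\label{reduction}
Let $T$ be the part of $p$ above $I_\alpha$. If $q\leq p|\alpha$ and $q<T$,
then $p$ and $q$ have a common extension with support $\supp(p)\cup\supp(q)$.
\end{claim}

\begin{proof}
If $T=\emptyset$, take $q$. Otherwise let $\gamma=\min(I_\alpha\setminus p)$,
so that
\[
p|\alpha=(p\cap\gamma)\cup[\gamma,\gamma+|T|)\subseteq q.
\]
Let $R=q\cap\gamma$, and choose $k$ with $r_k=|R|$ and $m_{k-1}\geq|q|$. Since
$\min T$ begins a block, $q$ and $T$ have disjoint supports. Glue
$q\setminus\gamma$ and $T$ over $R$ to get $u$. Then $q\sqsubseteq u_{(0)}$, so
$u\leq q$. The increasing bijection $u_{(0)}\to u_{(1)}$ fixes $R$ and sends
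the next $|T|$ points, namely $[\gamma,\gamma+|T|)$, onto $T$. Hence it sends
$p|\alpha$ onto $p$. As $p|\alpha\preceq u_{(0)}$, we get $p\preceq u_{(1)}$,
so $u\leq p$.
\end{proof}

\begin{claim}\label{dense}
If $p\in\PP$ and $\xi\in I_\alpha$, then $\xi$ belongs to some $u\leq p$ with
support $\supp(p)\cup\{\alpha\}$.
\end{claim}

\begin{proof}
End-extend $p|\alpha$, by points of $I_\alpha$, to a condition $q$ containing
$\xi$. Then apply Claim~\ref{reduction}.
\end{proof}

\begin{claim}\label{iscohen}
$\PP\times\CC_{\omega_1}$ is forcing equivalent to $\CC_{\omega_1}$.
\end{claim}

\begin{proof}
The countable sets $\PP_\beta=\{p:\supp(p)\subseteq\beta\}$, for
$0<\beta<\omega_1$, form a continuous chain with union $\PP$. Given $p\in\PP$,
choose $\alpha<\beta$ with $\supp(p)\cap\beta\subseteq\alpha+1$. By
Claim~\ref{reduction}, $p|\alpha$ is a reduction of $p$ to $\PP_\beta$.
Moreover, $p|\alpha$ extends every member of $\PP_\beta$ that $p$ extends,
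because the increasing bijection $p\to p|\alpha$ fixes such a member. So
$\PP_\beta$ is regular, and Lemma~\ref{absorb} applies.
\end{proof}

\begin{claim}\label{isscheme}
If $G\subseteq\PP$ is directed and $\bigcup G=\omega_1$, then $\F^G$ is a
construction scheme.
\end{claim}

\begin{proof}
Clauses (1) and (3) of Definition~\ref{scheme} are immediate. Any two members
of $\F^G$ are $\preceq$ a single $p\in G$, so Lemma~\ref{finite} gives (2).
\end{proof}

\begin{claim}\label{capture}
Let $P$ be rich and $k^*<\omega$. Suppose that
$s_\xi\cup\{\xi\}\subseteq p_\xi\in\PP$ for uncountably many $\xi$. Then there
are $k\in P$ above $k^*$, indices $\xi_0<\dots<\xi_{n_k-1}$, and a common
extension $u$ of the $p_{\xi_i}$ which has size $m_k$ and captures
$(s_{\xi_i}:i<n_k)$. Moreover, $\supp(u)=\bigcup_i\supp(p_{\xi_i})$.
\end{claim}

\begin{proof}
Thin out so that the sets $p_\xi=R\cup T_\xi$ have one size and form a
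$\Delta$-system whose tails have disjoint supports, and so that $s_\xi$
occupies the same positions in $p_\xi$ for all $\xi$. Choose $k\in P$ above
$k^*$ with $r_k=|R|$ and $m_{k-1}\geq|p_\xi|$. Glue any $n_k$ tails
$T_{\xi_0}<\dots<T_{\xi_{n_k-1}}$ over $R$ to get $u$. Since
$p_{\xi_i}\sqsubseteq u_{(i)}$, we have $u\leq p_{\xi_i}$, and the positions of
$s_{\xi_i}$ in $u_{(i)}$ do not depend on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First consider forcing with $\PP$. It preserves $\omega_1$ by
Claim~\ref{iscohen}, and the generic filter $G$ yields a construction scheme
$\F^G$ by Claims~\ref{dense} and~\ref{isscheme}. Let $P$ be a rich set in the
ground model, let $k^*<\omega$, and let $p$ force that
$(\dot s_\xi:\xi<\omega_1)$ is a $\Delta$-system. Choose $p_\xi\leq p$ deciding
$\dot s_\xi$, say as $s_\xi$. By Claim~\ref{dense} we may assume
$s_\xi\cup\{\xi\}\subseteq p_\xi$. The condition $u\leq p$ given by
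Claim~\ref{capture} forces that $u$ itself is a member of $\F^G_k$ capturing
$n_k$ of the $\dot s_\xi$, where $k^*<k\in P$. Thus $\F^G$ is fully capturing
on every rich set of the ground model.

Now let $V'$ be a $\CC_\kappa$-extension of $V$, and take a type, or a
partition $\vec P$ and a $\vec P$-type, in $V'$. These data lie in the
extension by countably many of the Cohen reals, over which $V'$ is again a
$\CC_\kappa$-extension. So we may assume that they lie in $V$. Since
$\CC_\kappa\cong\CC_\kappa\times\CC_{\omega_1}$, Claim~\ref{iscohen} shows that
$\CC_\kappa$ is equivalent to $\CC_\kappa\times\PP$. Hence $V'=W[G]$, where $W$
is a $\CC_\kappa$-extension of $V$ and $G$ is $\PP$-generic over $W$. The
definition of $\PP$ gives the same poset in $W$ as in $V$. By the first
paragraph, applied in $W$, the scheme $\F^G$ is as required in $V'$.
\end{proof}

\section{Capturing and the Knaster Hierarchy}\label{knaster}

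We now derive Theorem~\ref{ncap}. The plan and the posets of this section come
from \cite[Section 2]{KL}. Fix a construction scheme $\F$. Say that $F$
\emph{separates} two of its points if no piece of $F$ contains both.

\begin{lemma}\label{levels}
Let $E\in\F_l$ and $F\in\F_k$.
\begin{enumerate}[label=(\alph*)]
\item If $l\leq k$, then $E\cap F\sqsubseteq E$.
\item If $F$ separates two points of $E$, then $k\leq l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $\mu\in E\cap F$, descend from $F$ through pieces containing $\mu$ to
some $E'\in\F_l$. Then $E\cap\mu=E'\cap\mu\subseteq F$.
(b) If $l<k$, then by (a) a piece of $F$ containing the larger point also
contains the smaller one.
\end{proof}

\begin{lemma}\label{preserve}
If $\F$ is $n$-capturing, it remains so after any $\Kn_n$ forcing.
\end{lemma}

\begin{proof}
Let $p$ force that $(\dot s_\xi:\xi<\omega_1)$ is a $\Delta$-system. Choose
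$p_\xi\leq p$ deciding $\dot s_\xi$ and the root, and thin out so that any $n$
of the $p_\xi$ have a common extension. The decided sets then form a
$\Delta$-system, so $n$ of them are captured. Take a common extension of the
corresponding conditions.
\end{proof}

\begin{defi}
For $m\geq1$, let $\KK_m$ consist of the finite $a\subseteq\omega_1$ such that
no member of $\F$ captures $\{\xi_0\},\dots,\{\xi_m\}$ with
$\xi_0<\dots<\xi_m$ in $a$. It is ordered by reverse inclusion.
\end{defi}

\begin{lemma}\label{kill}
If $m\geq2$, then $\KK_m$ is $\Kn_m$. If $\F$ is $2$-capturing, then $\KK_1$ is
ccc.
\end{lemma}

\begin{proof}
For $a\in\KK_m$ choose $D_a\in\F$ containing $a$. Record the level $l$ of $D_a$
and the positions of $a$ in $D_a$. There are countably many records, so it
suffices to show that the union of $m$ conditions $a_1,\dots,a_m$ with one
record is a condition. A common point of $D_{a_i}$ and $D_{a_j}$ has the same
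position in both, so $a_i\cap D_{a_j}\subseteq a_j$. Suppose that $F\in\F_k$
captures points $\xi_0<\dots<\xi_m$ of the union. Two of them lie in one $a_i$,
so $k\leq l$ by Lemma~\ref{levels}(b). Let $\xi_m\in a_j$. By
Lemma~\ref{levels}(a) all the points lie in $D_{a_j}$, hence in $a_j$. This is
a contradiction.

Given uncountably many conditions of $\KK_1$, we may assume that they have one
size and form a $\Delta$-system $a_\xi=a\cup t_\xi$, $\xi<\omega_1$. Some
$F\in\F$ captures $a_{2\xi}\cup a_{2\xi+1}$ and $a_{2\eta}\cup a_{2\eta+1}$ for
some $\xi<\eta$. If $a_{2\xi}\cup a_{2\eta+1}$ is not a condition, then some
$E\in\F$ captures $\{\mu\},\{\nu\}$ with $\mu\in t_{2\xi}$ and
$\nu\in t_{2\eta+1}$. Both $E$ and $F$ separate $\mu$ and $\nu$, so they have
the same level, and therefore agree up to $\nu$. Hence $F$ also captures
$\{\mu\},\{\nu\}$. But the increasing bijection $F_{(0)}\to F_{(1)}$ maps
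$t_{2\xi}$ onto $t_{2\eta}$, which does not contain $\nu$. So $a_{2\xi}$ and
$a_{2\eta+1}$ are compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ncap}]
If $\KK_m$ is ccc, some condition forces that the generic filter contains
uncountably many singletons. Below that condition the sets
$\{a:a\not\subseteq\alpha\}$, $\alpha<\omega_1$, are dense, and the union of a
filter meeting them shows that $\F$ is not $(m+1)$-capturing. So by
Lemma~\ref{kill}, $\MA(\Kn_m)$ implies that no scheme is $n$-capturing for
$n>m$, and $\MA$ implies that no scheme is $2$-capturing. In particular, a model
of $\MA$ gives all the consistency statements in which capturing fails.

For the remaining ones, start from GCH and force $\MA(\Kn_m)$ by the usual
finite support iteration of $\Kn_m$ posets of length $\omega_2$, using
$\CC_{\omega_1}$ cofinally often. Each type of the final model appears at an
intermediate stage. By Theorem~\ref{main}, a capturing scheme of that type
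appears at a later stage. The rest of the iteration is $\Kn_m$, since finite
support iterations preserve this property, so the scheme remains $m$-capturing
by Lemma~\ref{preserve}. If we iterate posets of precaliber $\aleph_1$ instead,
the rest of the iteration has precaliber $\aleph_1$. It is then $\Kn_n$ for all
$n$, and the scheme remains capturing.
\end{proof}

The proof of Lemma~\ref{preserve} respects any restriction on the level of the
capturing set, and for precaliber $\aleph_1$ it allows any finite number of
captured sets. So the same argument gives the versions of Theorem~\ref{ncap}
for partitions and for full capturing stated in \cite[Section 4]{KL}.

\section{Fully Capturing from a Single Cohen Real}\label{single}

To prove Theorem~\ref{one} we replace $\PP$ by a countable poset, by copying
each condition along a scheme of the ground model. This section uses one
outside result: ZFC proves that there is a construction scheme on $\omega_1$
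\cite{todor,CGT}. The idea of combining a Cohen real with a morass goes back to
Velleman~\cite{vel}, and Irrgang~\cite{irr} uses morasses to obtain large
objects from small forcings. We need two more facts about $\PP$.

\begin{lemma}\label{mono}
If $q\leq p$ and $\alpha\in\supp(p)$, then $q|\alpha\leq p|\alpha$.
\end{lemma}

\begin{proof}
We first prove an observation from \cite[Section 1]{KL}. Let
$\mu\in B\preceq A$, and let $B'$ consist of $B\cap\mu$ and the first
$|B\setminus\mu|$ points of $A\setminus\mu$. Then $B'\preceq A$. This is clear
if $B=A$, so let $B\preceq A_{(i)}$ and use induction on $|A|$. If
$\mu\in R(A)$, replacing $B$ by its copy in $A_{(0)}$ does not change $B'$. So
we may assume that $i=0$ or $\mu\notin R(A)$. In both cases
$A_{(i)}\setminus\mu\sqsubseteq A\setminus\mu$, and induction gives
$B'\preceq A_{(i)}$.

Now take $A=q|\alpha$ and $\mu=\min I_\alpha$, and let $B$ be the image of $p$
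under the increasing bijection $q\to q|\alpha$. Then $B'=p|\alpha$.
\end{proof}

\begin{lemma}\label{amalgam}
Let $\mathcal A$ be a finite nonempty set of conditions, each containing $0$,
and let $S$ be the union of their supports. Suppose that for each $\alpha\in S$
the set $\{p|\alpha:p\in\mathcal A,\ \alpha\in\supp(p)\}$ has a strongest
element $v_\alpha$. Then $\mathcal A$ has a common extension with support $S$.
\end{lemma}

\begin{proof}
We build a decreasing sequence $(w_\alpha:\alpha\in S)$ with
$w_\alpha\leq v_\alpha$ and $\supp(w_\alpha)=S\cap(\alpha+1)$. Let $w_0=v_0$.
For $\alpha>0$, let $w$ be the preceding term, and write $v_\alpha=p|\alpha$
with $p\in\mathcal A$ and $\alpha\in\supp(p)$. For
$\beta=\max(\supp(p)\cap\alpha)$ we have
\[
w\leq v_\beta\leq p|\beta=v_\alpha|\beta.
\]
The part of $v_\alpha$ above $I_\beta$ lies in $I_\alpha$, hence above $w$. So
Claim~\ref{reduction} gives $w_\alpha$. The last term extends every
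$p\in\mathcal A$, because $p=p|\max\supp(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Take any construction scheme in $V$, move it to $\omega_1\setminus\{0\}$ by
$\xi\mapsto1+\xi$, and add $0$ to every member. Call the resulting cofinal
family $\M=\bigcup_j\M_j$. Between members of a scheme, inclusion coincides
with $\preceq$: if $D\subsetneq E$, a piece of $E$ containing $\max D$ includes
$D$ by Lemma~\ref{levels}(a), and we can iterate. Consequently:
\begin{enumerate}[label=(M\arabic*)]
\item Any two members of $\M_j$ have the same size and meet in a common initial
segment.
\item If $j\leq l$, each $E\in\M_l$ is the union of its subsets in $\M_j$. Each
member of $\M$ of level at most $j$ inside $E$ lies in one of these subsets.
\item The increasing bijection between two members of $\M_l$ matches their
subsets in $\M_j$.
\end{enumerate}

A condition of $\QQ$ of \emph{level} $j$ is a family $t=(t_D:D\in\M_j)$ of
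members of $\PP$ such that $\supp(t_D)=D$, and the number of points of $t_D$ in
its $i$th block depends only on $i$. For $t'$ of level $l$, let $t'\leq t$ if
$l\geq j$ and $t'_E\leq t_D$ whenever $D\in\M_j$, $E\in\M_l$ and
$D\subseteq E$. This is transitive by (M2). A condition is determined by its
level and finitely many integers, so $\QQ$ is countable.

\begin{claim}\label{lift}
Let $t\in\QQ$ have level $j$, and let $D_0,\dots,D_n\in\M_j$. Let $u$ be a
common extension of the $t_{D_i}$ with
$\supp(u)=\bigcup_iD_i\subseteq E\in\M$. Then there is $t'\leq t$ with
$t'_E\leq u$.
\end{claim}

\begin{proof}
Let $\mathcal A=\{u\}\cup\{t_D:D\in\M_j,\ D\subseteq E\}$, and fix
$\alpha\in E$. By (M1), the conditions $t_D|\alpha$ with $\alpha\in D$ all
coincide. If $\alpha\in\supp(u)$, then $\alpha$ is in some $D_i$, and
$u|\alpha\leq t_{D_i}|\alpha$ by Lemma~\ref{mono}. So Lemma~\ref{amalgam} gives
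a common extension $w$ of $\mathcal A$, whose support is $E$ by (M2). Let $t'$
be the member of $\QQ$ with $t'_E=w$. Then $t'\leq t$ by (M3).
\end{proof}

For each finite $A\subseteq\omega_1$, the conditions $t$ with $A\subseteq t_E$
for some $E$ are dense. Indeed, Claim~\ref{lift} with $u=t_{D_0}$ lets us
assume that $t$ has an index $E\supseteq\supp(A)$. Claim~\ref{dense} then gives
$u\leq t_E$ with $A\subseteq u$ and $\supp(u)=E$, and Claim~\ref{lift} applies
again.

Let $H\subseteq\QQ$ be generic, and let $G$ be the set of all $t_D$ with
$t\in H$. By the density just proved, $\bigcup G=\omega_1$. Taking
$A=t_D\cup t'_{D'}$ below a common extension of $t,t'\in H$ shows that $G$ is
directed. So $\F^G$ is a construction scheme by Claim~\ref{isscheme}.

Let $P$ be a rich set in the ground model, let $k^*<\omega$, and let $t^*$
force that $(\dot s_\xi:\xi<\omega_1)$ is a $\Delta$-system. For each $\xi$
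choose $t\leq t^*$ and $D_\xi$ such that $t$ decides $\dot s_\xi$ as $s_\xi$
and $s_\xi\cup\{\xi\}\subseteq t_{D_\xi}$. As $\QQ$ is countable, one $t$ serves
for uncountably many $\xi$. Apply Claim~\ref{capture} to these conditions
$t_{D_\xi}$ to get $u$. Claim~\ref{lift} gives $t'\leq t$ forcing $u\in\F^G$.
Hence $\F^G$ is fully capturing on $P$.

Finally, $\CC_1\times\QQ$ is countable and atomless, so it is equivalent to
$\CC_1$. As in Section~\ref{cohen}, we force with $\QQ$ last.
\end{proof}

The poset $\QQ$ is defined from the type, which is why Theorem~\ref{one} speaks
only of types in the ground model. We leave open whether one Cohen real yields
capturing schemes for all types of the extension.

\end{document}
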